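\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\MAD}{\textsf{MAD}}
\newcommand{\AD}{\textsf{AD}}
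\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cof}{\operatorname{cof}}
\begin{document}

\title{There is a pseudocompact \MAD{} family unless there is an inner model with a measurable cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hru\v{s}\'{a}k, Hern\'{a}ndez-Hern\'{a}ndez and Mart\'{\i}nez-Ruiz asked whether there is a \MAD{} family whose $\Psi$-space has a pseudocompact Vietoris hyperspace. We construct one if $\fs<\aleph_{\omega}$, if $\fc\leq\aleph_{\omega+1}$, if $\fs=\fb$, or if there is no inner model with a measurable cardinal. Hence a negative answer would require large cardinals. The question in \ZFC{} alone remains open.
\end{abstract}

\section*{Introduction}

An \emph{almost disjoint} (\AD) family is a collection of infinite subsets of $\omega$ with pairwise finite intersections, and a \MAD{} family is an infinite \AD{} family that is maximal under inclusion. The space $\Psi(\cA)$ of an \AD{} family $\cA$ has underlying set $\omega\cup\cA$. The points of $\omega$ are isolated, and a basic neighborhood of $A\in\cA$ consists of the point $A$ and a cofinite subset of $A$. By $\exp(X)$ we denote the space of nonempty closed subsets of $X$ with the Vietoris topology.

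Ginsburg \cite{Ginsburg} asked how the pseudocompactness of $\exp(X)$ is related to that of $X^{\omega}$. For an infinite \AD{} family, $\Psi(\cA)^{\omega}$ is pseudocompact exactly when $\cA$ is \MAD{} (see \cite{HHM}). Cao and Nogura asked whether some, or every, \MAD{} family has the following property:

\begin{definition}
A \MAD{} family $\cA$ is \emph{pseudocompact} if $\exp(\Psi(\cA))$ is pseudocompact.
\end{definition}

The main known results are these:

\begin{enumerate}
\item (Hru\v{s}\'{a}k, Hern\'{a}ndez-Hern\'{a}ndez, Mart\'{\i}nez-Ruiz \cite{HHM}) Under $\mathfrak{p}=\fc$ all \MAD{} families are pseudocompact, while under $\mathfrak{h}<\fc$ some are not.

\item (Guzm\'{a}n, Hru\v{s}\'{a}k, Rodrigues, Todor\v{c}evi\'{c}, Tomita \cite{GHRTT}) All \MAD{} families are pseudocompact if and only if $\mathsf{MA}_{\fc}(\wp(\omega)/\mathrm{fin})$ holds.

\item (Corral, Rodrigues; see \cite{CR} and the introduction of \cite{RY}) A pseudocompact \MAD{} family exists under each of $\fa<\fs$, $\mathfrak{ap}=\fc$ and $\Diamond(\fb)$.

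\item (Rodrigues, Ynone \cite{RY}) Under $\fb=\fc$, every infinite \AD{} family of size less than $\fc$ extends to a pseudocompact \MAD{} family.
\end{enumerate}

What is left is the existence question, which also appears in \cite{Survey}, \cite{GHRTT}, \cite{CR} and \cite{RY}.

\begin{problem}[{\cite[Problem 4.3]{HHM}}]\label{prob}
Does \ZFC{} prove that there is a pseudocompact \MAD{} family?
\end{problem}

As far as we know, existence was open even under $\fc=\aleph_{2}$. We prove the following.

\begin{theorem}\label{main}
Each of the following implies that there is a pseudocompact \MAD{} family:
\begin{enumerate}
\item $\fs<\aleph_{\omega}$.
\item $\fs=\fb$.
\item There is no inner model with a measurable cardinal.
\item $\fs=\fc$ and $\fc$ is regular.
\item $\fc\leq\aleph_{\omega+1}$.
\end{enumerate}
\end{theorem}

In particular, such families exist in every forcing extension of $L$, and their non-existence has at least the consistency strength of a measurable cardinal. This falls short of a full answer to Problem \ref{prob}. The cases that remain are listed at the end of the paper.

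Our starting point is Guzm\'{a}n's construction of a $+$-Ramsey \MAD{} family \cite{Guzman}. Shelah \cite{Shelah} had built completely separable \MAD{} families by placing their elements on a tree of splitting sets of height $\fs$ (see also \cite{RS} and \cite{MRS}). Guzm\'{a}n applied that tree to objects with more structure than a set, namely Miller trees, by finding $\fs$ many sets that split them, and he treated the case $\fa<\fs$ separately. We do the same with sequences of finite sets. The extra difficulty is that we must find, at a node of the tree, a set having arbitrarily large intersections with the terms of the sequence. Such a set yields $\fc$ elements of the family at once, and pseudocompactness is obtained at the end by gluing elements in pairs. We refer to \cite{Blass} for cardinal invariants.

\section*{Preliminaries}

We write $\cI(\cA)$ for the ideal generated by $\cA$ and the finite sets, and $\cI(\cA)^{+}$ for its complement in $\wp(\omega)$. For $S\subseteq\omega$ let $S^{0}=S$ and $S^{1}=\omega\setminus S$. The letter $J$ always denotes an infinite subset of $\omega$.

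\begin{definition}
A \emph{fin sequence} is a sequence $C=\langle C_{n}\mid n\in\omega\rangle$ of pairwise disjoint nonempty finite subsets of $\omega$. Relative to $C$, for $X\subseteq\omega$ we define:
\begin{enumerate}
\item $d(X)=\{n\mid X\cap C_{n}\neq\emptyset\}$ and $X\rest J=X\cap\bigcup_{n\in J}C_{n}$.
\item $X$ is \emph{total on} $J$ if $J\subseteq^{\ast}d(X)$.
\item $J$ \emph{decides} $X$ if $X$ is total on $J$ or $X\rest J$ is finite.
\item $X$ is a $J$\emph{-selector} if $X=X\rest J$ and $|X\cap C_{n}|=1$ for all $n\in J$.
\item $X$ is \emph{thin} if $\sup_{n}|X\cap C_{n}|<\omega$, and \emph{fat} otherwise.
\end{enumerate}
\end{definition}

Given fewer than $\fs$ sets, every $J$ has an infinite subset deciding all of them. A set that is decided by $J$ and has infinite intersection with a $J$-selector is total on $J$.

All the topology we need is in the next proposition. Its first part is \cite[Proposition 2.1]{RT}. Its second part is \cite[Lemma 2.3]{RY}, and is implicit in \cite{GHRTT}.

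\begin{proposition}\label{criterion}
Let $\cA$ be an \AD{} family.
\begin{enumerate}
\item $\exp(\Psi(\cA))$ is pseudocompact if and only if every fin sequence has an accumulation point in it.
\item A nonempty $\cF\subseteq\cA$ is an accumulation point of a fin sequence $C$ if and only if, whenever $\cF_{0}\subseteq\cF$ is finite and $P\subseteq\omega$ almost contains each element of $\cF$, infinitely many $C_{n}$ are contained in $P$ and meet each element of $\cF_{0}$.
\end{enumerate}
\end{proposition}

We will take care of a fin sequence in one of two ways.

\begin{definition}
Let $\cB$ be an \AD{} family and $C$ a fin sequence.
\begin{enumerate}
\item $\cB$ \emph{catches} $C$ if there is $J$ such that every $J$-selector has infinite intersection with some element of $\cB$ that is total on $J$.
\item $\cB$ \emph{serves} $C$ if there is $J$ such that $\fc$ many elements of $\cB$ are total on $J$.
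\end{enumerate}
\end{definition}

\begin{lemma}\label{catch}
Let $\cB$ be an \AD{} family and $C$ a fin sequence.
\begin{enumerate}
\item If $\cB$ catches $C$, then $C$ has an accumulation point in $\exp(\Psi(\cB))$.
\item If $\bigcup_{n\in J}C_{n}\in\cI(\cB)$ for some $J$, then $\cB$ catches $C$.
\item If $\cB$ is \MAD{} and $|\cB|<\fs$, then $\cB$ catches $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J$ be a witness and let $\cF\neq\emptyset$ consist of the elements of $\cB$ that are total on $J$. Suppose $P$ almost contains each of them. No $J$-selector is almost disjoint from $P$, so $C_{n}\subseteq P$ for infinitely many $n\in J$. Almost all of these $C_{n}$ meet any given element of $\cF$, so Proposition \ref{criterion} applies.

For (2), shrink $J$ so that it decides finitely many elements of $\cB$ whose union almost contains $\bigcup_{n\in J}C_{n}$. For (3), take $J$ deciding all elements of $\cB$.
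\end{proof}

Parts (1) and (3) give the known case $\fa<\fs$. Served sequences acquire accumulation points after gluing. The device of joining a total set to a set that meets a prescribed target is also used by Rodrigues and Ynone in their extension lemma \cite{RY}.

\begin{proposition}\label{glue}
Let $\cB$ be a \MAD{} family that catches or serves each fin sequence. Assume every $X\in\cI(\cB)^{+}$ has infinite intersection with $\fc$ many elements of $\cB$. Then there is a pseudocompact \MAD{} family $\cA$ with $\cI(\cA)=\cI(\cB)$.
\end{proposition}

\begin{proof}
For each served $C$ fix a witness $J_{C}$. There are at most $\fc$ pairs $(C,X)$ with $C$ served and $X\in\cI(\cB)^{+}$. By a recursion of length at most $\fc$, choose for each of them $B_{C,X},B_{C,X}^{\prime}\in\cB$, never using an element twice, so that $B_{C,X}\cap X$ is infinite and $B_{C,X}^{\prime}$ is total on $J_{C}$ relative to $C$. Replace each chosen pair by its union, and keep the other elements of $\cB$. The result is a \MAD{} family $\cA$ with the same ideal. It catches every sequence that $\cB$ catches, so these have accumulation points.

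Now let $C$ be served. Take a free ultrafilter $p$ containing $J_{C}$, and put $\cF=\{A\in\cA\mid d(A)\in p\}$. We claim that every $X$ with $d(X)\in p$ has infinite intersection with an element of $\cF$. If $X\in\cI(\cA)^{+}$, then $B_{C,X}\cup B_{C,X}^{\prime}$ is such an element. Otherwise $X\subseteq^{\ast}A_{1}\cup\dots\cup A_{k}$ for some $A_{i}\in\cA$. Then $d(X\cap A_{i})\in p$ for some $i$, and this $A_{i}$ works.

In particular $\cF\neq\emptyset$. If $P$ almost contains every element of $\cF$, then $d(\omega\setminus P)\notin p$, that is, $\{n\mid C_{n}\subseteq P\}\in p$. By Proposition \ref{criterion}, $\cF$ is an accumulation point of $C$.
\end{proof}

To serve a sequence we will need fat sets. Fix a fin sequence $C$ for the next three lemmas.

\begin{lemma}\label{thin}
Let $X$ be fat and let $\mathcal{Z}$ be a family of fewer than $\fs$ sets, each having thin intersection with $X$. Then some fat $D\subseteq X$ is almost disjoint from every element of $\mathcal{Z}$.
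\end{lemma}

\begin{proof}
Choose $n_{1}<n_{2}<\cdots$ and pairwise disjoint sets $F_{m,j}\subseteq X\cap C_{n_{j}}$ of size $j$, for $m<j<\omega$. Let $Z\in\mathcal{Z}$. There is $k$ such that, for every $j$, the set $Z$ meets $F_{m,j}$ for at most $k$ values of $m$. So we can define $c_{Z}:\omega\longrightarrow k+1$ recursively in such a way that $c_{Z}(j)\neq c_{Z}(m)$ whenever $m<j$ and $Z\cap F_{m,j}\neq\emptyset$.

Since $|\mathcal{Z}|<\fs$, there are $j_{0}<j_{1}<\cdots$ along which every $c_{Z}$ is eventually constant. The set $D=\bigcup_{i}F_{j_{i},j_{i+1}}$ is as required.
\end{proof}

For an \AD{} family $\cD$, let $\cJ(C,\cD)$ be the (possibly improper) ideal generated by $\cD$ and the thin sets. For $W\subseteq\omega$ put
\[
\cD(W)=\{A\in\cD\mid A\cap W\text{ is fat}\}.
\]

\begin{lemma}\label{ideal}
Let $\cD$ be an \AD{} family and $\cJ=\cJ(C,\cD)$.
\begin{enumerate}
\item If $W\in\cJ$, then $\cD(W)$ is finite and $W\setminus\bigcup\cD(W)$ is thin. Moreover, for each $J$ there are only finitely many $A\in\cD$ with $A\cap W$ total on $J$.
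\item If $\cD$ is \MAD{} and $Y\notin\cJ$, then either $\cD(Y)$ is infinite, or there is $J$ such that $A\cap Y$ is total on $J$ for infinitely many $A\in\cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W\subseteq\bigcup\cF\cup T$, where $\cF\subseteq\cD$ is finite and $|T\cap C_{n}|\leq k$ for all $n$. For $A\in\cD\setminus\cF$ we have $A\cap W\subseteq^{\ast}T$. These sets are therefore thin, and since they have pairwise finite intersections, at most $k$ of them are total on the same $J$. Finally, $W\setminus\bigcup\cD(W)$ is covered by $T$ and the thin sets $A\cap W$ for $A\in\cF\setminus\cD(W)$.

(2) Suppose $\cD(Y)$ is finite. Then $Y^{\prime}=Y\setminus\bigcup\cD(Y)$ is fat and has thin intersection with every element of $\cD$. Choose $J_{0}$ along which $|Y^{\prime}\cap C_{n}|$ tends to infinity. Given $J_{i}\subseteq J_{0}$ and $A_{0},\dots,A_{i-1}$, the set $(Y^{\prime}\setminus\bigcup_{j<i}A_{j})\rest J_{i}$ is infinite, so it has infinite intersection with a new element $A_{i}\in\cD$. Let $J_{i+1}=J_{i}\cap d(A_{i}\cap Y^{\prime})$. Any pseudointersection $J$ of the $J_{i}$ works.
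\end{proof}

A set $S$ \emph{block-splits} a partition of $\omega$ into finite intervals if both $S$ and its complement contain infinitely many of the intervals.

\begin{lemma}\label{positive}
Let $\cD$ be a \MAD{} family and $\cJ=\cJ(C,\cD)$.
\begin{enumerate}
\item If $Y_{0}\supseteq Y_{1}\supseteq\cdots$ are not in $\cJ$, there is $Y\notin\cJ$ with $Y\setminus Y_{k}\in\cJ$ for all $k$.
\item If $Y\notin\cJ$ and $\cE\subseteq\cD$ has size less than $\fb$, then some fat subset of $Y$ is almost disjoint from every element of $\cE$.
\item If $Y\notin\cJ$, there is an interval partition such that $Y\cap S,\,Y\setminus S\notin\cJ$ for every $S$ that block-splits it.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2) and (3) let $Y_{k}=Y$ for all $k$. We first find pairwise disjoint finite families $\cD_{k}\subseteq\cD$ such that, with $E_{k}=\bigcup\cD_{k}$, each set
\[
N_{k}=\{n\mid|Y_{k}\cap E_{k}\cap C_{n}|\geq k\}
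\]
is infinite. The set $Y_{k}\setminus\bigcup_{j<k}E_{j}$ is fat, so it contains $k$ disjoint $J$-selectors for some $J$. After shrinking $J$ $k$ times, each of them is contained in an element of $\cD$. These elements form $\cD_{k}$.

An element of $\cI(\cD)$ is almost disjoint from almost all $E_{k}$. Consequently:
\begin{quote}
$(\ast)$ If for each $k$ there are infinitely many $n$ with $|W\cap E_{k}\cap C_{n}|\geq k$, then $W\notin\cJ$.
\end{quote}

For (1), take $Y=\bigcup_{k}(Y_{k}\cap E_{k})$. It is not in $\cJ$ by $(\ast)$, and $Y\setminus Y_{k}\subseteq\bigcup_{j<k}E_{j}$.

For (2), note that for each $A\in\cE$ the set $A\cap E_{k}$ is finite for all but at most one $k$. As $|\cE|<\fb$, there is $h\in\omega^{\omega}$ such that each $A\in\cE$ satisfies $A\cap E_{k}\subseteq h(k)$ for almost all $k$. Choose $n_{k}\in N_{k}$ with $\min C_{n_{k}}\geq h(k)$, and take $\bigcup_{k}(Y\cap E_{k}\cap C_{n_{k}})$.

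For (3), choose the partition so that, for all $k\leq j$, its $j$-th interval contains some $C_{n}$ with $n\in N_{k}$. Then apply $(\ast)$.
\end{proof}

We use the following two results on splitting, together with the fact that $\fs$ has uncountable cofinality.

\begin{proposition}\label{splitting}
\leavevmode
\begin{enumerate}
\item (Kamburelis, W\k{e}glorz \cite{KW}) There is a family of size $\max\{\fb,\fs\}$ that is \emph{block-splitting}: each interval partition is block-split by one of its elements.
\item (Mildenberger, Raghavan, Stepr\={a}ns \cite{MRS}) There is a family $\cS$ of size $\fs$ that is $(\omega,\omega)$\emph{-splitting}: for each sequence $\langle M_{k}\mid k\in\omega\rangle$ of infinite subsets of $\omega$ there is $S\in\cS$ such that, for both $i<2$, the set $M_{k}\cap S^{i}$ is infinite for infinitely many $k$.
\end{enumerate}
\end{proposition}

The last ingredient is a guessing principle. It is a version of the hypotheses used in \cite{Shelah} and \cite{RS}. Facts like Lemma \ref{guess} go back to those papers, and we include a proof of the form we need.

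\begin{definition}
$\mathsf{H}(\kappa)$ states that there are countable sets $u_{\alpha}\subseteq\alpha$, for $\alpha<\kappa$, such that for every $X\subseteq\kappa$ of order type $\omega_{1}$ there is $\alpha<\sup X$ with $u_{\alpha}\cap X$ infinite.
\end{definition}

\begin{lemma}\label{guess}
Let $\kappa$ be an uncountable cardinal. Assume that $\kappa<\aleph_{\omega}$ or that there is no inner model with a measurable cardinal. Then $\mathsf{H}(\kappa)$ holds, and if $\kappa$ has uncountable cofinality then $\cof([\kappa]^{\omega})=\kappa$.
\end{lemma}

\begin{proof}
We only use that every uncountable cardinal $\mu<\kappa$ of countable cofinality satisfies $\square_{\mu}$ and $\cof([\mu]^{\omega})\leq\mu^{+}$. This is vacuous if $\kappa<\aleph_{\omega}$. Under the other assumption, the core model $K$ satisfies \textsf{GCH} and $\square_{\mu}$, and every uncountable set of ordinals is contained in an element of $K$ of the same size (see \cite{DJ} and \cite{Welch}). So $K$ computes $\mu^{+}$ correctly and $\square_{\mu}$ holds. Also, there are $\mu^{+}$ sets of size $\aleph_{1}$ such that each countable subset of $\mu$ lies in one of them, which gives $\cof([\mu]^{\omega})\leq\mu^{+}$.

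By induction, $\cof([\mu]^{\omega})=\mu$ for every cardinal $\mu\leq\kappa$ of uncountable cofinality, because countable subsets of such a $\mu$ are bounded. We now prove $\mathsf{H}(\lambda)$ by induction on the uncountable cardinals $\lambda\leq\kappa$. For $\lambda=\omega_{1}$ take $u_{\alpha}=\alpha$.

Let $\lambda=\mu^{+}$ with $\mu$ uncountable. We first find families $\cU_{\gamma}$ $(\gamma<\lambda)$, each consisting of at most $\mu$ countable subsets of $\gamma$, such that every $X\subseteq\lambda$ of type $\omega_{1}$ has infinite intersection with an element of $\bigcup_{\gamma<\sup X}\cU_{\gamma}$. If $\mu$ has uncountable cofinality, cofinal families will do.

Otherwise, let $\langle c_{\gamma}\rangle$ be a $\square_{\mu}$-sequence and let $\mu_{n}$ be cardinals increasing to $\mu$. Write each $\xi<\lambda$ as $\bigcup_{n}e_{\xi,n}$ with $|e_{\xi,n}|\leq\mu_{n}$, and for limit $\gamma$ put $D_{\gamma,n}=\bigcup_{\xi\in c_{\gamma}}e_{\xi,n}$. If $|c_{\gamma}|<\mu$, then each $D_{\gamma,n}$ has size less than $\mu$, and we let $\cU_{\gamma}$ contain a cofinal family of countable subsets of each $D_{\gamma,n}$. All other $\cU_{\gamma}$ are empty. If $X$ has type $\omega_{1}$ and supremum $\delta$, then $X\cap D_{\delta,n}$ is infinite for some $n$. Since $\delta$ has uncountable cofinality, $X\cap D_{\gamma,n}$ is infinite for some limit point $\gamma<\delta$ of $c_{\delta}$. As $|c_{\gamma}|<\mu$, the family $\cU_{\gamma}$ has the required element.

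Divide $\lambda$ into consecutive intervals of type $\mu$, and let $\langle v_{\nu}\mid\nu<\mu\rangle$ witness $\mathsf{H}(\mu)$. On the interval with minimum $\rho$, put $u_{\rho+2\cdot\nu}=\{\rho+\xi\mid\xi\in v_{\nu}\}$, and use the odd positions to list $\{\emptyset\}\cup\bigcup_{\gamma\leq\rho}\cU_{\gamma}$. If a final segment of $X$ lies in one interval, an even position of that interval works for $X$. If not, $\sup X$ is a limit of minima of intervals, and an odd position works.

For a limit cardinal $\lambda$ argue in the same way with the intervals $[0,\omega_{1})$ and $[\mu,\mu^{+})$, for uncountable $\mu<\lambda$. The even positions of $[\mu,\mu^{+})$ carry a translated witness of $\mathsf{H}(\mu^{+})$, and the odd ones list a cofinal subset of $[\mu]^{\omega}$.
\end{proof}

\section*{The construction of a pseudocompact MAD family}

This section is devoted to the following result.

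\begin{theorem}\label{tree}
There is a pseudocompact \MAD{} family in each of these cases:
\begin{enumerate}
\item[(a)] $\fs<\fb$ and $\cof([\fs]^{\omega})=\fs$.
\item[(b)] $\fs=\fb$.
\item[(c)] $\fb<\fs$ and $\mathsf{H}(\fs)$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
We will define a set $S_{\eta}\subseteq\omega$ for every $\eta\in2^{<\fs}$, and an \AD{} family $\cB$ satisfying the hypotheses of Proposition \ref{glue}. The recursion is on the length $|\eta|$, and all the nodes of a level are treated at once, as in the refinement arguments of \cite{BS}.

For $\eta\in2^{\leq\fs}$ and $\xi<|\eta|$, let
\[
Z_{\xi}^{\eta}=S_{\eta\rest\xi}^{1-\eta(\xi)}
\]
be the side that $\eta$ discards at level $\xi$. A set \emph{follows} $\eta$ if it has finite intersection with $Z_{\xi}^{\eta}$ for all $\xi<|\eta|$. Sets that follow incompatible nodes are almost disjoint. Fix an enumeration $\{u(m)\mid m\in\omega\}$ of each $u\in[\fs]^{\omega}$. If $u\subseteq|\eta|$, define the pairwise disjoint sets
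\[
R_{m}^{\eta,u}=Z_{u(m)}^{\eta}\setminus\bigcup_{j<m}Z_{u(j)}^{\eta}.
\]

\medskip\noindent\emph{The free levels.} Call an ordinal \emph{free} if it has the form $\delta+2k+2$, where $\delta$ is zero or a limit and $k\in\omega$. Each free level $\alpha<\fs$ is given in advance at most one \emph{instruction}, which determines $S_{\eta}$ for all $\eta\in2^{\alpha}$. There are three kinds, where $S\subseteq\omega$, $u\in[\alpha]^{\omega}$ and $f\in\omega^{\omega}$:
\begin{enumerate}
\item The instruction $S$ sets $S_{\eta}=S$.
\item The instruction $(u,S)$ sets $S_{\eta}=\bigcup_{m\in S}R_{m}^{\eta,u}$.
\item The instruction $(u,f)$ sets $S_{\eta}=\bigcup_{m\in\omega}\left(R_{m}^{\eta,u}\cap f(m)\right)$.
\end{enumerate}
Sets of the third kind come from the work of Balcar and Vojt\'{a}\v{s} \cite{BV} and Shelah \cite{Shelah}.

In case (a), take an $(\omega,\omega)$-splitting family $\cS$ and a cofinal $\cU\subseteq[\fs]^{\omega}$, both of size $\fs$. Assign every instruction $S$ and every instruction $(u,S)$, for $S\in\cS$ and $u\in\cU$, to some free level. This is possible because each $u$ is bounded in $\fs$.

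In case (b), assign each element of a block-splitting family of size $\fs$ to some free level.

In case (c) do the same as in (b), and in addition the following. Let $\langle u_{\alpha}\mid\alpha<\fs\rangle$ witness $\mathsf{H}(\fs)$, and let $\langle f_{\beta}\mid\beta<\fb\rangle$ be an unbounded, $\leq^{\ast}$-increasing sequence of increasing functions. Whenever $u_{\alpha}$ is infinite and $\beta<\fb$, assign $(u_{\alpha},f_{\beta})$ to a free level in $[\alpha,\alpha+\fb)$. To see that there is room, divide $\fs$ into $\fs$ consecutive intervals of type $\fb$. Each interval has to hold one element of the block-splitting family and the $\fb$ instructions coming from its own ordinals $\alpha$, and each of its final segments has $\fb$ free levels.

\medskip\noindent\emph{The other levels.} Let $\delta<\fs$ be a nonzero limit ordinal. Suppose $S_{\nu}$ is defined whenever $|\nu|<\delta$, and let $\cB_{\delta}$ consist of the sets put into $\cB$ at earlier limit ordinals. A node $\eta\in2^{\delta}$ is \emph{available} for a fin sequence $C$ if some set that is fat relative to $C$ follows $\eta$ and is almost disjoint from every element of $\cB_{\delta}$.

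Consider all fin sequences that have at least $\fc$ available nodes in $2^{\delta}$. There are at most $\fc$ of them, so we can assign to each one an available node, different sequences receiving different nodes. Suppose $\eta$ is assigned to $C$, and let $D$ witness that it is available. Since $D$ is fat, there are $n_{0}<n_{1}<\cdots$ and an injection $e_{\eta}:2^{<\omega}\longrightarrow D$ with $e_{\eta}[2^{k}]\subseteq C_{n_{k}}$ for all $k$. Put into $\cB$ the sets
\[
L_{\eta,r}=\{e_{\eta}(r\rest k)\mid k\in\omega\}\qquad(r\in2^{\omega}).
\]
They are almost disjoint, follow $\eta$, and are total on $\{n_{k}\mid k\in\omega\}$. Thus $\cB$ remains an \AD{} family, and it serves $C$.

For the nodes $\nu$ extending such an $\eta$ we define:
\begin{enumerate}
\item If $|\nu|=\delta+2k+1$, then $S_{\nu}=\{e_{\eta}(t)\mid|t|>k\text{ and }t(k)=0\}$. Note that $L_{\eta,r}\subseteq^{\ast}S_{\nu}^{r(k)}$ for every $r$.
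\item If $|\nu|=\delta+\omega$, then $S_{\nu}=L_{\eta,r}$, where $r(k)=\nu(\delta+2k+1)$ for all $k$.
\end{enumerate}
Any $S_{\nu}$ not specified by these rules or by an instruction is empty. This completes the recursion.

\medskip\noindent\emph{The verification.} Our goal is to prove:
\begin{quote}
$(\dagger)$ If $C$ is a fin sequence and $\omega\notin\cJ(C,\cB)$, then $\cB$ serves $C$.
\end{quote}
Fix such a $C$. We first extend $\cB$ to a \MAD{} family $\cD$ with $\omega\notin\cJ(C,\cD)$. If some fat set is almost disjoint from all elements of $\cB$, divide it into infinitely many fat pieces, add them to $\cB$, and take any maximal extension. Then $\cD(\omega)$ is infinite and Lemma \ref{ideal}(1) applies. If there is no such set, all new elements of a maximal extension $\cD$ are thin. Then $\cJ(C,\cD)=\cJ(C,\cB)$, and $\cD$ is infinite because $\omega\notin\cI(\cD)$.

Let $\cJ=\cJ(C,\cD)$. Given $Y\notin\cJ$, consider the nodes $\eta\in2^{\leq\fs}$ such that $Y\cap Z_{\xi}^{\eta}\in\cJ$ for all $\xi<|\eta|$. Any two of them are compatible, so there is a longest one, which we call $\tau_{Y}$. It has the following properties:
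\begin{enumerate}
\item If $|\tau_{Y}|<\fs$, then neither $Y\cap S_{\tau_{Y}}$ nor $Y\setminus S_{\tau_{Y}}$ is in $\cJ$.
\item If $Y^{\prime}\notin\cJ$ and $Y^{\prime}\setminus Y\in\cJ$, then $\tau_{Y}\subseteq\tau_{Y^{\prime}}$.
\end{enumerate}

\begin{claim}\label{short}
If $Y\notin\cJ$, then $|\tau_{Y}|<\fs$.
\end{claim}

In cases (b) and (c) this follows from Lemma \ref{positive}(3), since all elements of a block-splitting family occur as instructions. Consider case (a). Suppose that $\tau=\tau_{Y}$ has length $\fs$, and write $Z_{\xi}$ for $Z_{\xi}^{\tau}$.

For $k,i\in\omega$ we choose sets $J_{k}$ and $g_{k,i}\subseteq Y$ such that $g_{k,i}$ is total on $J_{k}$ and has at most one point in each $C_{n}$. We follow the two alternatives of Lemma \ref{ideal}(2).
\begin{enumerate}
\item Suppose there are distinct $A_{k}\in\cD(Y)$. Choose $J_{k}$ along which $|A_{k}\cap Y\cap C_{n}|$ tends to infinity. Let $g_{k,i}$ consist of the $i$-th elements of the sets $A_{k}\cap Y\cap C_{n}$, for those $n\in J_{k}$ for which there is one.
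\item Otherwise there are $J$ and distinct $A_{i}\in\cD$ with $A_{i}\cap Y$ total on $J$. Let $J_{k}=J$, and let $g_{k,i}$ consist of the minima of the nonempty sets $A_{i}\cap Y\cap C_{n}$ with $n\in J$.
\end{enumerate}
Call $W$ \emph{large} if for infinitely many $k$ there are infinitely many $i$ with $g_{k,i}\rest J_{k}\subseteq^{\ast}W$. By Lemma \ref{ideal}(1), if $W$ is large then $Y\cap W\notin\cJ$. This remains true if the $J_{k}$ are replaced by infinite subsets.

Every infinite set has infinite intersection with some $Z_{\xi}$, because $\cS$ is a splitting family. For each $k$, shrink $J_{k}$ successively for $i=0,1,\dots$ and take a pseudointersection, so as to obtain ordinals $\xi(k,i)$ with $g_{k,i}\rest J_{k}\subseteq^{\ast}Z_{\xi(k,i)}$. Pick $u\in\cU$ containing all these ordinals and write $R_{m}=R_{m}^{\tau,u}$. Each $Z_{\xi(k,i)}$ is covered by finitely many $R_{m}$. After shrinking the $J_{k}$ in the same way once more, we have numbers $m(k,i)$ with
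\[
g_{k,i}\rest J_{k}\subseteq^{\ast}R_{m(k,i)}.
\]

There is $S\in\cS$ such that both $\bigcup_{m\in S}R_{m}$ and $\bigcup_{m\notin S}R_{m}$ are large. Indeed, if $M_{k}=\{m(k,i)\mid i\in\omega\}$ is infinite for infinitely many $k$, apply the $(\omega,\omega)$-splitting property to these sets. If not, then for almost all $k$ there is $m_{k}$ that equals $m(k,i)$ for infinitely many $i$. No $R_{m}$ is large, since $Y\cap R_{m}\subseteq Y\cap Z_{u(m)}\in\cJ$. So the set of all the $m_{k}$ is infinite, and any $S\in\cS$ splitting it works.

Let $\alpha$ be the level of the instruction $(u,S)$. Both sides of $S_{\tau\rest\alpha}$ are large, which contradicts $Y\cap Z_{\alpha}\in\cJ$. The claim is proved.

\begin{claim}\label{follow}
If $Y\notin\cJ$, then some fat set follows $\tau_{Y}$.
\end{claim}

Write $\tau=\tau_{Y}$ and $Z_{\xi}=Z_{\xi}^{\tau}$. For $\xi<|\tau|$ the family $\cE_{\xi}=\cD(Y\cap Z_{\xi})$ is finite. Let $\cE=\bigcup_{\xi<|\tau|}\cE_{\xi}$. It suffices to show that $|\cE|<\fb$. For then Lemma \ref{positive}(2) gives a fat $D_{0}\subseteq Y$ almost disjoint from all elements of $\cE$. By Lemma \ref{ideal}(1), each $D_{0}\cap Z_{\xi}$ is thin. Since $|\tau|<\fs$, Lemma \ref{thin} gives a fat subset of $D_{0}$ that follows $\tau$.

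In cases (a) and (b) we have $|\cE|<\fb$ by Claim \ref{short}. Assume we are in case (c) and $|\cE|\geq\fb$. Let $X$ consist of the first $\fb$ ordinals $\xi<|\tau|$ such that $\cE_{\xi}\nsubseteq\bigcup_{\zeta<\xi}\cE_{\zeta}$. Applying $\mathsf{H}(\fs)$ to the first $\omega_{1}$ elements of $X$, we get $\alpha<\sup X$ with $u_{\alpha}\cap X$ infinite. Since $X\setminus\alpha$ has type $\fb$, we have $\alpha+\fb\leq\sup X\leq|\tau|$. Put
\[
R_{m}=R_{m}^{\tau,u_{\alpha}}\qquad\text{and}\qquad T_{\beta}=\bigcup_{m\in\omega}\left(R_{m}\cap f_{\beta}(m)\right).
\]
For each $\beta<\fb$, the set $T_{\beta}$ is $S_{\tau\rest\xi}$ for some $\xi<|\tau|$. Hence one of $Y\cap T_{\beta}$ and $Y\setminus T_{\beta}$ is in $\cJ$.

Each $\cD(Y\cap R_{m})$ is finite. Their union contains $\cE_{\xi}$ for every $\xi\in u_{\alpha}$, so it is infinite. We can therefore choose $m_{0}<m_{1}<\cdots$ and distinct $A_{k}\in\cD$ such that $V_{k}=A_{k}\cap Y\cap R_{m_{k}}$ is fat. The set $Y\setminus T_{\beta}$ almost contains every $V_{k}$, so it is not in $\cJ$. Thus $Y\cap T_{\beta}\in\cJ$ for all $\beta<\fb$.

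The sets $T_{\beta}$ are $\subseteq^{\ast}$-increasing, so the finite families $\cD(Y\cap T_{\beta})$ are increasing. As $\fb$ is regular and uncountable, their union $\cF$ is finite. By Lemma \ref{ideal}(1), $(Y\cap T_{\beta})\setminus\bigcup\cF$ is thin for every $\beta$.

On the other hand, for almost all $k$ we have $A_{k}\notin\cF$, and we can pick a $k$-element set $F_{k}\subseteq V_{k}\setminus\bigcup\cF$ inside a single $C_{n}$. By unboundedness, there is $\beta$ such that $\max F_{k}<f_{\beta}(k)\leq f_{\beta}(m_{k})$ for infinitely many $k$. For these $k$ we have $F_{k}\subseteq T_{\beta}$, so $(Y\cap T_{\beta})\setminus\bigcup\cF$ is fat. This contradiction proves the claim.

\medskip
We can now prove $(\dagger)$. Using Claim \ref{short}, define sets $Y_{t}\notin\cJ$ for $t\in2^{<\omega}$ by
\[
Y_{\emptyset}=\omega\qquad\text{and}\qquad Y_{t^{\frown}i}=Y_{t}\cap S_{\tau_{Y_{t}}}^{i}.
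\]
Then $\tau_{Y_{t^{\frown}i}}$ extends $\tau_{Y_{t}}{}^{\frown}i$. For $x\in2^{\omega}$ let $\eta_{x}=\bigcup_{k}\tau_{Y_{x\rest k}}$. These nodes are pairwise incompatible, and their lengths are limit ordinals below $\fs$. The lengths belong to the closure of a countable set of ordinals, so there are only countably many of them. Since $\fc$ has uncountable cofinality, $\fc$ many $\eta_{x}$ have the same length $\delta$. It is enough to show that these are available for $C$, because then $C$ was served at level $\delta$.

Fix such an $x$. By Lemma \ref{positive}(1) there is $Y\notin\cJ$ with $Y\setminus Y_{x\rest k}\in\cJ$ for all $k$, so $\tau=\tau_{Y}$ extends $\eta_{x}$. By Claim \ref{follow}, some fat set $D$ follows $\tau$, and hence follows $\eta_{x}$. Let $L=L_{\sigma,r}\in\cB_{\delta}$ and $\gamma=|\sigma|$, so that $\gamma+\omega\leq\delta$. We check that $D\cap L$ is finite.
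\begin{enumerate}
\item If $\sigma\nsubseteq\tau$, then $L$ and $D$ follow incompatible nodes.
\item If $\sigma\subseteq\tau$ and $r(k)\neq\tau(\gamma+2k+1)$ for some $k$, then $L\subseteq^{\ast}Z_{\gamma+2k+1}^{\tau}$.
\item Otherwise $S_{\tau\rest(\gamma+\omega)}=L$. Since $L\in\cJ$, the definition of $\tau_{Y}$ gives $|\tau|>\gamma+\omega$ and $Z_{\gamma+\omega}^{\tau}=L$.
\end{enumerate}
So $\eta_{x}$ is available for $C$, and $(\dagger)$ holds.

\medskip
It remains to check the hypotheses of Proposition \ref{glue}. Let $X\in\cI(\cB)^{+}$. If $X$ has an infinite subset almost disjoint from all elements of $\cB$, take a fin sequence $C$ inside that subset with $|C_{n}|=n+1$. If not, $X$ has infinite intersection with infinitely many distinct $B_{i}\in\cB$, and we take a fin sequence inside $X$ with $|C_{n}\cap B_{i}|>n$ for all $i\leq n$. In both cases $\omega\notin\cJ(C,\cB)$. By $(\dagger)$, $X$ has infinite intersection with $\fc$ many elements of $\cB$. In particular $\cB$ is maximal. It is infinite because its elements were added $\fc$ at a time.

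Finally, let $C$ be a fin sequence that $\cB$ does not serve. By $(\dagger)$, $\bigcup_{n}C_{n}$ is covered by an element of $\cI(\cB)$ and finitely many sets $g$ having at most one point in each $C_{n}$. Using maximality once for each $g$, we find $J$ such that every $g\rest J$ is in $\cI(\cB)$. Then $\cB$ catches $C$ by Lemma \ref{catch}(2).
\end{proof}

Items (1), (2) and (3) of Theorem \ref{main} follow from Theorem \ref{tree} and Lemma \ref{guess}.

\section*{More constructions}

In \cite{Guzman} no guessing principle is needed, because one may assume $\fs\leq\fa$. In Claim \ref{follow} that assumption gives an infinite set almost disjoint from the elements of $\cE$, but we do not know how to make it fat. When $\fs=\fc$ is regular, a second use of gluing lets us dispense with fat sets.

\begin{theorem}\label{sc}
If $\fs=\fc$ and $\fc$ is regular, there is a pseudocompact \MAD{} family.
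\end{theorem}

\begin{proof}
By Lemma \ref{catch} we may assume $\fa=\fc$. An \AD{} family \emph{blocks} a pair $(C,J)$ if every $J$-selector of $C$ has infinite intersection with one of its elements. Given a set $Q$ of such pairs, an infinite \AD{} family $\cB$ is $Q$\emph{-balanced} if $|\cB|<\fc$ and, for each $(C,J)\in Q$, there are $|\cB|$ many elements of $\cB$ that are total on $J$ relative to $C$.

List the fin sequences as $\langle C^{\alpha}\mid\alpha<\fc\rangle$. We build increasing continuous sequences $\langle\cB_{\alpha}\mid\alpha<\fc\rangle$ and $\langle Q_{\alpha}\mid\alpha<\fc\rangle$, starting from a countably infinite \AD{} family and $Q_{0}=\emptyset$, such that:
\begin{enumerate}
\item[(i)] $\cB_{\alpha}$ is $Q_{\alpha}$-balanced.
\item[(ii)] No $Q_{\alpha}$-balanced extension of $\cB_{\alpha}$ blocks a pair in $Q_{\alpha}$.
\item[(iii)] For each $(C,J)\in Q_{\alpha}$, some $J$-selector of $C$ is in $\cB_{\alpha+1}\setminus\cB_{\alpha}$.
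\item[(iv)] Either $\cB_{\alpha+1}$ catches $C^{\alpha}$, or $(C^{\alpha},J)\in Q_{\alpha+1}$ for some $J$.
\end{enumerate}
At most one pair is added at each step, and only when the family grows, so $|Q_{\alpha}|\leq|\cB_{\alpha}|$. Once (ii) holds for a pair, it holds for that pair at all later stages.

Let $\delta<\fc$ be a limit. By regularity $|\cB_{\delta}|<\fc$. Let $(C,J)\in Q_{\gamma}$ with $\gamma<\delta$. By (i) and (iii), the number of elements of $\cB_{\delta}$ that are total on $J$ is at least
\[
|\delta\setminus\gamma|\cdot\sup_{\gamma\leq\alpha<\delta}|\cB_{\alpha}|\geq|\cB_{\delta}|.
\]
So (i) holds at $\delta$.

At stage $\alpha+1$, first add the selectors required by (iii), one at a time. The size of the family does not change, so it stays $Q_{\alpha}$-balanced, and (ii) provides each new selector. Call the result $\cB^{\prime}$. If some $Q_{\alpha}$-balanced extension of $\cB^{\prime}$ catches $C^{\alpha}$, let it be $\cB_{\alpha+1}$ and put $Q_{\alpha+1}=Q_{\alpha}$.

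Otherwise, work relative to $C^{\alpha}$ and use $|\cB^{\prime}|<\fs$ to find $J$ deciding all elements of $\cB^{\prime}$. Then:
\begin{quote}
$(\ddagger)$ No $Q_{\alpha}$-balanced extension of $\cB^{\prime}$ whose new elements are all total on $J$ blocks $(C^{\alpha},J)$.
\end{quote}
Indeed, such an extension would catch $C^{\alpha}$. By $(\ddagger)$ we can add $|\cB^{\prime}|$ many $J$-selectors to $\cB^{\prime}$, one at a time. Let $\cB_{\alpha+1}$ be the result and $Q_{\alpha+1}=Q_{\alpha}\cup\{(C^{\alpha},J)\}$.

Only (ii) for the new pair needs an argument. Suppose $\cB^{\prime\prime}\supseteq\cB_{\alpha+1}$ is $Q_{\alpha+1}$-balanced and blocks it. Then $\cB^{\prime\prime}\setminus\cB^{\prime}$ has $|\cB^{\prime\prime}|$ many elements that are total on $J$. This follows from the selectors just added if $|\cB^{\prime\prime}|=|\cB^{\prime}|$, and from balance otherwise. Match the remaining elements of $\cB^{\prime\prime}\setminus\cB^{\prime}$ injectively with total ones, and replace each matched pair by its union. The new family extends $\cB^{\prime}$ and generates the same ideal as $\cB^{\prime\prime}$, so it blocks $(C^{\alpha},J)$. It is $Q_{\alpha}$-balanced, since the gluing is at most two-to-one and supersets of total sets are total. This contradicts $(\ddagger)$.

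Let $\cB=\bigcup_{\alpha<\fc}\cB_{\alpha}$. By (iii) and (iv), it catches or serves every fin sequence. Applying this to sequences of singletons shows that $\cB$ is \MAD. Since $\fa=\fc$, every set in $\cI(\cB)^{+}$ has infinite intersection with $\fc$ many of its elements. Proposition \ref{glue} finishes the proof.
\end{proof}

This is item (4) of Theorem \ref{main}. If $\fc\leq\aleph_{\omega+1}$, then either $\fs<\aleph_{\omega}$ or $\fs=\fc=\aleph_{\omega+1}$, so item (5) follows from (1) and (4). Together with the known cases $\fa<\fs$ and $\fb=\fc$, our results reduce Problem \ref{prob} to the following situation, which we have not been able to rule out.

\begin{corollary}
Assume there is no pseudocompact \MAD{} family. Then there is an inner model with a measurable cardinal, $\aleph_{\omega}<\fs\leq\fa$, $\fb<\fc$, $\fc\geq\aleph_{\omega+2}$, and one of the following holds:
\begin{enumerate}
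\item $\fs<\fb$ and $\cof([\fs]^{\omega})>\fs$.
\item $\fb<\fs$, $\mathsf{H}(\fs)$ fails, and either $\fs<\fc$ or $\fc$ is singular.
\end{enumerate}
\end{corollary}

\end{document}
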